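\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\cB}{\mathcal B}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\bJ}{\mathbf J}
\DeclareMathOperator{\sgn}{sign}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\setcounter{tocdepth}{1}

\title[Convexity with several focus loci]{Local and global convexity of toric-focus integrable systems with several focus loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The base space of an integrable Hamiltonian system with elliptic and focus-focus singularities carries a singular integral affine structure. We prove that it is locally convex at every point, as conjectured by Ratiu, Wacheux and Zung. We also extend their global convexity theorem from $\TT^{n-1}$-actions to torus actions of any dimension which contain the vanishing circles and have simply connected reduced spaces. The slopes of the focus loci define a number $\rho$, which vanishes for $\TT^{n-1}$-actions, and the base is convex whenever $\rho\le 1$. The bound $1$ is optimal, and simple connectivity cannot be dropped.
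\end{abstract}

\subjclass{37J35, 53A15, 52A01}
\keywords{toric-focus system, convexity, singular affine structure, focus-focus singularity}
\maketitle
\tableofcontents

\section{Introduction}

This paper studies straight lines in the base space $\cB$ of a toric-focus system, that is, an integrable system with $n$ degrees of freedom whose singularities are non-degenerate and have no hyperbolic component. Action variables give $\cB$ a singular affine structure, and $\cB$ is called convex if any two of its points are joined by a straight line.

Ratiu, Wacheux and Zung \cite{RWZ} proved that $\cB$ is locally convex at points with one focus component. They proved that it is globally convex if the system is compact and admits a Hamiltonian $\TT^{n-1}$-action. They also constructed non-convex bases having two focus loci with independent vanishing directions. Two questions remained.

\begin{itemize}
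\item[-] Is $\cB$ locally convex at points with several focus components? This is conjectured in \cite[Remark 7.7]{RWZ}, although a box of finite size around such a point can be non-convex.
\item[-] What ensures global convexity when the torus is smaller?
\end{itemize}

One invariant answers both. In the situations we consider, the focus set is a union of sheets $S_i$. Each lies in an affine hyperplane, where it is a graph in its vanishing direction $e_i$. Let $\tau_{ij}$ be the largest absolute slope of $S_i$ in the direction $e_j$, and record the signs of these slopes by signed arrows $j\to i$. The \emph{frustration} $\rho$ is the supremum of the spectral radii of $(\tau_{ij})$ over the finite strongly connected sets of sheets which contain a negative cycle (Definition \ref{def:rho}).

\subsection*{Positive convexity results}\hfill

$\bullet$ (Theorem \ref{thm:local}) \textit{Local convexity everywhere}: The base of every toric-focus system is locally convex. For every $m$, all sufficiently small boxes around a $\text{focus}^m$ point are convex.

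$\bullet$ (Theorem \ref{thm:global}) \textit{Global convexity for tori of any dimension}: Suppose that the system admits a Hamiltonian $\TT^d$-action which contains all vanishing circles, has proper momentum map, and has simply connected reduced spaces. If $\rho\le1$, in particular if there is no negative cycle, then $\cB$ is convex.

$\bullet$ (Theorem \ref{thm:one}) \textit{The case $d=n-1$}: Properness of the momentum map is then the only hypothesis needed. This contains \cite[Theorem 8.27]{RWZ} and allows infinitely many focus sheets.

\subsection*{Negative convexity results}\hfill

$\bullet$ (Theorem \ref{thm:sharp}) \textit{The criterion is optimal}: Every $\rho>1$ occurs for a compact non-convex base. So does every finite signed graph with a negative cycle.

$\bullet$ (Theorem \ref{thm:torus}) \textit{The reduced spaces matter}: For $d=n-2$, a base with torus fibres can be non-convex even if all its vanishing directions are parallel.

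\medskip
We do not claim that $\rho\le1$ is necessary for a given base to be convex; Proposition \ref{prop:lines} gives an exact but less explicit criterion. The non-compact result \cite[Theorem 8.29]{RWZ} assumes a compact focus set but allows the momentum map of the torus to be non-proper. We do not treat non-proper momentum maps.

\subsection*{Organization of the paper}\hfill

Section \ref{sec:overview} reviews related work and Section \ref{sec:base} states the results we use. In Section \ref{sec:lines} we prove the criterion $\rho\le1$ for a class of explicit affine models. Section \ref{sec:local} shows that small boxes are such models, with small frustration. Section \ref{sec:global} contains the global theorems and the counterexamples.

\section{A brief overview of related work}\label{sec:overview}

\subsection{Convexity}\hfill

For toric systems, convexity is the theorem of Atiyah and Guillemin--Sternberg \cite{At,GS}. V\~u Ng\d{o}c \cite{VN07} attached $2^N$ convex polygons to a semitoric system with $N$ focus values, and our charts $\Psi^s$ are modelled on these. The word ``cartographic'' comes from \cite{PRV}. Intrinsic convexity of singular bases was introduced in \cite{RWZ}, whose arXiv numbering we follow. The idea of testing $2^m$ candidate lines, and the observation that all of them can be broken, are taken from that paper.

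\subsection{Actions and sign patterns}\hfill

The logarithmic behaviour of actions near a focus-focus fibre was computed by V\~u Ng\d{o}c \cite{VN03}. It was extended by Wacheux \cite{Wa} to higher dimensions and by Pelayo and Tang \cite{PT} to several pinches. Lemma \ref{lem:periods} applies the same method to several focus components with any number of pinches.

Choosing an unbroken candidate line turns out to be a fixed point problem for a Boolean network. That a network without negative cycles has a fixed point is known as a Boolean form of Thomas's second rule; see Aracena \cite{Ar} and Richard \cite{Ri}. We include the short argument in the proof of Theorem \ref{thm:model}.

\section{Base spaces of toric-focus systems}\label{sec:base}

\subsection{Normal forms}\hfill

Let $M$ be a connected symplectic $2n$-manifold without boundary. Let $\pi:M\to\cB$ be a toric-focus system as in \cite[Section 4]{RWZ}. Its fibres are compact and connected, and, as there, non-degeneracy includes the non-splitting condition. The base is a manifold with corners.

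An \emph{action function} is a local function on $\cB$ whose time-one Hamiltonian flow is the identity. \emph{Affine functions} are real linear combinations of action functions. A point of $\cB$ is a \emph{$\text{focus}^m$ point} if the points of highest corank in its fibre have $m\ge1$ focus-focus components. All other points, including those on the boundary, are \emph{regular}.

We use two normal forms; see \cite[Theorems 4.1, 4.3 and Proposition 4.6]{RWZ}.

\begin{itemize}
\item[(N1)] (Eliasson) Near each point of $M$ the system is symplectically a product of regular, elliptic and focus-focus blocks. The standard integrals of the blocks form a smooth chart of $\cB$. A focus-focus block is $\mathbb C^2$ with integrals $f=h+\sqrt{-1}\,g=\bar zw$ and joint flow
\[(z,w)\mapsto(e^{t+\sqrt{-1}\theta}z,\ e^{-t+\sqrt{-1}\theta}w).\]
\item[(N2)] (Zung \cite{Zu96}) After a finite covering which does not change the base, a neighbourhood of the fibre over a $\text{focus}^m$ point is fibrewise homeomorphic to a product. The factors are regular and elliptic ones, and neighbourhoods of $m$ pinched tori, with $k_1,\dots,k_m$ pinches.
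\end{itemize}

\subsection{Affine coordinates near a $\text{focus}^m$ point}\label{sub:coords}\hfill

We recall \cite[Section 5.3]{RWZ}. Near a $\text{focus}^m$ point $O$ there are smooth coordinates $(F_i,H_i,L_j)$, with $i\le m$ and $j\le n-2m$, vanishing at $O$. They range over a cube, except that some $L_j$ may be restricted to be non-negative. The $F_i$ and $L_j$ are action functions, and together with the constants they span the affine functions near $O$. The focus set is the union of the sets $S_i=\{F_i=H_i=0\}$.

Let $\gamma_i$ be a loop in the fibre over $O$ which runs once through the $k_i$ pinches of the $i$th pinched torus and is constant in the other factors. The action integral $G_i$ over nearby cycles has monodromy $k_iF_i$ around $S_i$. It satisfies $\partial G_i/\partial H_i>0$ on $\{F_i=0,\ H_i\neq0\}$. It has two continuous branches vanishing at $O$, with
\[(G_i)_r-(G_i)_l=k_i\max(F_i,0).\]
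The branch $(G_i)_r$ is affine off $\{F_i=0,\ H_i\le0\}$, and $(G_i)_l$ is affine off $\{F_i=0,\ H_i\ge0\}$. Together with $F$ and $L$, these branches give affine charts at regular points. The {\bfi $\text{focus}^m$ box} of size $\delta$ is
\[\mathrm{Box}_\delta=\{|F_i|\le\delta,\ |L_j|\le\delta,\ (G_i)_l\ge-\delta,\ (G_i)_r\le\delta\ \text{ for all }i,j\}.\]

\subsection{Convex sets}\hfill

A {\bfi regular straight line} is an affinely parametrized curve in the regular set. A {\bfi straight line} is a non-constant continuous curve which, near each interior parameter value, is a uniform limit of regular straight lines. A set is {\bfi convex} if any two distinct points of it are joined by a straight line inside it. The base is {\bfi locally convex} if each point has arbitrarily small convex neighbourhoods \cite[Definitions 6.1 and 6.4]{RWZ}.

We use the classical \emph{local-global principle} \cite[Lemmas 8.1 and 8.3]{RWZ}. A compact, connected, locally convex subset of $\RR^n$ is convex. More generally, a locally injective affine map to $\RR^n$ from a compact, connected, locally convex regular affine manifold with boundary is injective and has convex image.

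\section{Straight lines and convexity in cartographic models}\label{sec:lines}

\subsection{Models and their frustration}\hfill

Let $V$ be a finite-dimensional vector space. We write points of $\RR^d\times V$ as $x=(c,y)$, and put $x+v=(c,y+v)$ for $v\in V$.

\begin{definition}
A {\bfi cartographic model} is a compact set $\Delta\subset\RR^d\times V$ with non-empty interior, together with finitely many triples $(F_i,e_i,\phi_i)$, such that:
\begin{itemize}
\item[(i)] $F_i$ is a non-constant affine function of $c$, and $0\neq e_i\in V$;
\item[(ii)] $\phi_i$ is a continuous function on the {\bfi wall} $W_i=\Delta\cap\{F_i=0\}$, with $\phi_i(x+ue_i)=\phi_i(x)+u$ whenever both points lie in $W_i$;
\item[(iii)] for every choice of signs $s_i=\pm1$, the image of $\Delta$ under
\[\Psi^s(c,y)=\Big(c,\ y+\sum_is_i|F_i(c)|e_i\Big)\]
is convex in the ordinary sense.
\end{itemize}
The {\bfi sheets} are the sets $S_i=\{\phi_i=0\}\subset W_i$, and $\RR e_i$ is the {\bfi vanishing direction} of $S_i$. Off the sheets, $\Delta$ has the following affine structure: $\Psi^s$ is an affine chart near $x$ if $s_i\phi_i(x)>0$ for all $i$ with $x\in W_i$.
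\end{definition}

Replacing $(e_i,\phi_i)$ by $(-e_i,-\phi_i)$ does not change the model.

\begin{definition}\label{def:rho}
For $i\ne j$ consider the quotients
\begin{equation}\label{eq:slope}
\frac{\phi_i(x+ue_j)-\phi_i(x)}{u},\qquad x,\ x+ue_j\in W_i,\quad u\ne0 .
\end{equation}
Let $\tau_{ij}$ be the supremum of their absolute values, or $0$ if there are none, and put $\tau_{ii}=0$.

The {\bfi interaction graph} has the sheets as vertices. It has a positive arrow $j\to i$ if some quotient \eqref{eq:slope} is positive, and a negative arrow $j\to i$ if some quotient is negative. Both arrows may occur. A directed cycle is {\bfi negative} if it has an odd number of negative arrows.

The {\bfi frustration} $\rho$ is the supremum of the spectral radii of the matrices $(\tau_{ij})_{i,j\in I}$, over the finite sets $I$ which induce a strongly connected subgraph containing a negative cycle. We put $\rho=0$ if there is no such set. An infinite entry gives an infinite spectral radius.
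\end{definition}

Rescaling $(e_i,\phi_i)$ to $(\lambda_ie_i,\phi_i/\lambda_i)$ multiplies \eqref{eq:slope} by $\lambda_j/\lambda_i$. Hence $\rho$ depends only on the sheets and their vanishing directions. If these directions all coincide, we can make every quotient equal to $1$, so $\rho=0$.

\subsection{Straight lines in a model}\hfill

For $A,B\in\Delta$, let $\gamma^s:[0,1]\to\Delta$ be the curve from $A$ to $B$ for which $\Psi^s\circ\gamma^s$ is affine. It exists by (iii). Explicitly,
\begin{align*}
\gamma^s(t)&=(1-t)A+tB+\sum_js_jw_j(t)e_j,\\
w_j(t)&=(1-t)|F_j(A)|+t|F_j(B)|-|(1-t)F_j(A)+tF_j(B)|.
\end{align*}
Suppose that $A$ and $B$ lie on no wall, and let $I_{AB}=\{j: F_j(A)F_j(B)<0\}$. For $j\notin I_{AB}$ we have $w_j=0$. For $j\in I_{AB}$, every $\gamma^s$ crosses $W_j$ at the same time $t_j$, and
\[0\le w_j(t)\le\mu_j:=w_j(t_j).\]
Put $\psi_i(s)=\phi_i(\gamma^s(t_i))$. We call $s$ an {\bfi equilibrium} for $(A,B)$ if
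\[s_i\psi_i(s)\ge0\quad\text{for all }i\in I_{AB}.\]

\begin{proposition}\label{prop:lines}
{\rm(i)} If $A,B$ lie on no wall, every straight line from $A$ to $B$ is $\gamma^s$ for some equilibrium $s$.

{\rm(ii)} The model is convex if and only if every pair of points off the walls has an equilibrium. In that case any two distinct points are joined by a uniform limit of regular straight lines in $\Delta$.
\end{proposition}

\begin{proof}
(i) Let $\gamma:[0,1]\to\Delta$ be such a line. The coordinate $c$ is affine along $\gamma$, so $\gamma$ meets $W_i$ only if $i\in I_{AB}$, and only at time $t_i$. Near $t_i$, it is a limit of regular lines. After passing to a subsequence, all of these cross $W_i$ where $\phi_i$ has one fixed sign $s_i$. We make this choice simultaneously for walls crossed at the same time. Then $\Psi^s\circ\gamma$ is locally affine, so $\gamma=\gamma^s$. By continuity, $s_i\psi_i(s)\ge0$.

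(ii) Necessity follows from (i). For the converse, note that pairs of interior points off the walls are dense. Translating both points by $ue_i$ adds $u$ to every $\psi_i(s)$, and these numbers depend continuously on the pair. Hence the pairs for which no $\psi_i(s)$ vanishes are also dense.

For such a pair, an equilibrium satisfies strict inequalities. Thus $\Psi^s$ is an affine chart all along $\gamma^s$, which is therefore a regular straight line. Approximate an arbitrary pair $A\ne B$ by such pairs, and pass to a subsequence with constant $s$. The regular lines converge uniformly to the curve $\gamma^s$ from $A$ to $B$.
\end{proof}

\begin{theorem}\label{thm:model}
A cartographic model with $\rho\le1$ is convex.
\end{theorem}

\begin{proof}
We find an equilibrium for $A,B$ off the walls. Switching $s_j$ from $-1$ to $1$ moves $\gamma^s(t_i)$ by $2w_j(t_i)e_j$. So it increases $\psi_i$ by $2\mu_i$ if $j=i$, and otherwise changes it by $2w_j(t_i)$ times a quotient \eqref{eq:slope}.

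Order the strongly connected components of the graph on $I_{AB}$ so that arrows between them point forwards. Then $\psi_i$ does not depend on the signs in later components. It therefore suffices to choose the signs in one component $I$, all earlier signs being fixed.

\underline{Case 1}: $I$ has no negative cycle. Then every closed walk in $I$ has positive sign. Fix a root, and let $\epsilon_i$ be the sign of a walk from the root to $i$. It is independent of the walk, since all such walks can be closed by one return walk. Each arrow $j\to i$ has sign $\epsilon_i\epsilon_j$. After replacing $(e_i,\phi_i)$ by $(\epsilon_ie_i,\epsilon_i\phi_i)$, all arrows in $I$ are positive, so each $\psi_i$ is non-decreasing in each $s_j$.

Start with all $s_i=1$. As long as some $i$ has $s_i=1$ and $\psi_i<0$, switch $s_i$ to $-1$. No $\psi_i$ ever increases, so the process stops with $s_i\psi_i\ge0$ for all $i\in I$.

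\underline{Case 2}: $I$ has a negative cycle. Then $(\tau_{ij})_{i,j\in I}$ has spectral radius at most $1$. Some $i\in I$ satisfies
\[\sum_{j\in I}\tau_{ij}\mu_j\le\mu_i,\]
since otherwise this non-negative matrix would strictly increase every coordinate of the positive vector $\mu$, forcing spectral radius greater than $1$. For any two choices $s,s'$ on $I$ with $s_i=1$ and $s_i'=-1$, we get
\[\psi_i(s)-\psi_i(s')\ge2\mu_i-2\sum_{j\in I}\tau_{ij}\mu_j\ge0.\]
Hence either $\psi_i\ge0$ whenever $s_i=1$, or $\psi_i<0$ whenever $s_i=-1$. Fix $s_i$ accordingly. The $i$th inequality then holds whatever the remaining signs are. The matrix on $I\setminus\{i\}$ again has spectral radius at most $1$, so we can repeat the argument until all signs are fixed.
\end{proof}

\section{Local convexity at $\text{focus}^m$ points}\label{sec:local}

\subsection{Estimates for the periods}\hfill

With the notation of Subsection \ref{sub:coords}, put $Y_i=\frac12\big((G_i)_l+(G_i)_r\big)$. Then
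\begin{equation}\label{eq:Y}
(G_i)_r=Y_i+\tfrac{k_i}4(|F_i|+F_i),\qquad (G_i)_l=Y_i-\tfrac{k_i}4(|F_i|+F_i).
\end{equation}

\begin{lemma}\label{lem:periods}
Let $r_i=(F_i^2+H_i^2)^{1/2}$. There are $C,\kappa>0$ such that, at interior points near $O$ with $F_1\cdots F_m\ne0$,
\[\Big|\frac{\partial Y_i}{\partial H_j}\Big|\le C\quad(j\ne i),\qquad \frac{\partial Y_i}{\partial H_i}\ge\kappa\log\frac1{r_i}-C.\]
\end{lemma}

\begin{proof}
Fix $i$ and work on the covering in (N2). Choose $\gamma_i$ to avoid the pinches of the other factors. It then contains $k_i$ points with one focus-focus block, which we call pinches. Its other points have no such block.

Subdivide $\gamma_i$ at points $x_0,\dots,x_N=x_0$, none of them a pinch, so that each arc lies in a product chart (N1). The chart is centred at the pinch if the arc contains one, and has no focus-focus block otherwise. By (N1) there are continuous local sections $\sigma_a$ of $\pi$ with $\sigma_a(O)=x_a$ and $\sigma_N=\sigma_0$.

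Let $b$ be a regular interior point near $O$. Inside the $a$th chart, move $\sigma_{a-1}(b)$ to $\sigma_a(b)$ by the flows of the standard integrals $q_1,\dots,q_n$, for times $u_1,\dots,u_n$. Put $\beta_a=\sum u_l\,dq_l$. These paths form a cycle which specializes to $\gamma_i$. By the usual correspondence between periods and actions, $\sum\beta_a=\pm dG_i$ modulo the forms $dF_l$ and $dL_j$.

The times for regular blocks are bounded and single-valued. The integrals of elliptic blocks are affine, so their differentials have no $dH_j$ component. Their times are single-valued on the interior, which is locally simply connected.

Consider the $\nu$th pinch, with integrals $f_\nu=h_\nu+\sqrt{-1}\,g_\nu$. We may use the symmetries $(z,w)\mapsto(w,-z)$ and $(z,w)\mapsto(\bar z,\bar w)$. With them we arrange that $\gamma_i$ enters along $z=0$ and leaves along $w=0$, and that $2\pi g_\nu=F_i$. The flow times in this block satisfy
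\[e^{t+\sqrt{-1}\theta}=z(\sigma_a(b))\,\overline{w(\sigma_{a-1}(b))}\big/\overline{f_\nu(b)},\]
and the numerator has a non-zero limit at $O$. Therefore
\begin{equation}\label{eq:period}
\pm dG_i=\sum_{\nu=1}^{k_i}\Big(\log\frac1{|f_\nu|}\,dh_\nu+\arg(f_\nu)\,dg_\nu\Big)+\beta,
\end{equation}
where $\beta$ is single-valued and has bounded $dH_j$ components.

The zero set of $f_\nu$ is $S_i$, and $(h_\nu,g_\nu)$ is part of a smooth chart. Hence $|f_\nu|/r_i$ is bounded above and away from zero, and $\partial h_\nu/\partial H_i\ne0$ at $O$. For $j\ne i$, the function $\partial h_\nu/\partial H_j$ vanishes on $S_i$, so it is $O(r_i)$. Since $r_i\log r_i$ is bounded and $\partial Y_i/\partial H_j=\partial G_i/\partial H_j$, the first estimate follows.

After one turn around $S_i$, the $\nu$th term of \eqref{eq:period} changes by $\sgn(\partial h_\nu/\partial H_i)\,dF_i$. The total change is $\pm k_i\,dF_i$, so these $k_i$ signs agree. Thus $\partial G_i/\partial H_i=\lambda\log(1/r_i)+O(1)$, where $\lambda$ is smooth and $\lambda(O)\ne0$. Finally $\lambda(O)>0$, because $\partial G_i/\partial H_i>0$ on $\{F_i=0,\ H_i\ne0\}$.
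\end{proof}

\subsection{Convexity of small boxes}\hfill

\begin{proposition}\label{prop:box}
For small $\delta$, the functions $c=(F,L)$ and $y=Y$ identify $\mathrm{Box}_\delta$ with a cartographic model. Its sheets are the $S_i$, with $e_i=\frac{k_i}4\,\partial/\partial Y_i$. Its frustration tends to $0$ with $\delta$.
\end{proposition}

\begin{proof}
Let $Q_a$ be the part of $\cB$ where all coordinates $(F,H,L)$ have absolute value at most $a$. Put $\Lambda=\kappa\log(1/2a)-mC$, and take $a$ so small that $\Lambda>0$.

Consider two points of $Q_a$ with the same $(F,L)$, with values $H,Y$ and $H',Y'$. We use the maximum norm. Integrating Lemma \ref{lem:periods} along the segment between them gives
\begin{align}
\sgn(H_j-H_j')(Y_j-Y_j')&\ge\Lambda\|H-H'\|&&\text{if }|H_j-H_j'|=\|H-H'\|,\label{eq:a}\\
|Y_i-Y_i'|&\le mC\|H-H'\|&&\text{if }H_i=H_i'.\label{eq:b}
\end{align}
By continuity, these inequalities also hold on the boundary and where some $F_l$ vanishes.

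By \eqref{eq:a}, the map $(F,L,Y)$ is injective on $Q_a$. Comparing with $O$ and using continuity, we get $\pm Y_j\ge\Lambda a/2$ on the face $H_j=\pm a$ whenever $(F,L)$ is small. By the Poincar\'e--Miranda theorem, every small value of $Y$ is attained for every small admissible $(F,L)$. So $(F,L,Y)$ is a topological chart at $O$, and the boxes form a neighbourhood basis.

Apply the same argument on the slice $H_i=0$. Every small admissible value of $(F,L,(Y_j)_{j\ne i})$ is attained at exactly one point of the slice. Let $Y_i^{\rm crit}$ be the value of $Y_i$ at this point. It is continuous. By \eqref{eq:a} and \eqref{eq:b}, it is Lipschitz in each $Y_j$ with constant $\varepsilon=mC/\Lambda$.

Compare a point off the slice with the point of the slice having the same $F$, $L$ and $Y_j$ for $j\ne i$. By \eqref{eq:a}, the norm $\|H-H'\|$ can only be attained at the index $i$. Hence $Y_i-Y_i^{\rm crit}$ has the sign of $H_i$. On $\{F_i=0\}$ put
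\[\phi_i=\frac4{k_i}\big(Y_i-Y_i^{\rm crit}\big).\]
By \eqref{eq:Y}, the affine structure defined by $(F_i,e_i,\phi_i)$ is that of $\cB$.

In the chart $\Psi^s$, with coordinates $y_i^s=Y_i+s_i\frac{k_i}4|F_i|$, the conditions on $G_i$ which define the box read
\[\pm y_i^s+\tfrac{k_i}4\big((1\mp s_i)|F_i|+F_i\big)\le\delta.\]
These are convex conditions, so the box is a model.

Finally $\tau_{ij}\le\varepsilon k_j/k_i$, which gives $\rho\le(m-1)\varepsilon$. As $\delta\to0$ we may let $a\to0$, and then $\varepsilon\to0$.
\end{proof}

\begin{theorem}\label{thm:local}
Around every $\text{focus}^m$ point of a toric-focus system, all sufficiently small boxes are convex. Consequently the base space is locally convex.
\end{theorem}

\begin{proof}
Combine Proposition \ref{prop:box} with Theorem \ref{thm:model}. At a regular point, the base is locally a polyhedral cone.
\end{proof}

\begin{remark}
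The theorem does not follow from the shape of the monodromy alone. In $\RR^2\times\RR^2$, take $F_i=c_i$, $e_i=\partial/\partial y_i$, $\phi_1=y_1+2y_2$ and $\phi_2=y_2-2y_1$. An equilibrium for the two points $\pm(\delta,\delta,0,0)$ would require both $s_1=s_2$ and $s_2=-s_1$. So the origin has no convex neighbourhood. The logarithm in Lemma \ref{lem:periods} excludes this structure from integrable systems.
\end{remark}

\section{Global convexity}\label{sec:global}

\subsection{The global model}\hfill

Let $\TT^d$ act effectively on $M$, with a momentum map $\bJ$ which is constant on the fibres of $\pi$. We regard $\bJ$ also as an affine map on $\cB$, and write $\cB_c=\bJ^{-1}(c)\subset\cB$. Consider the following hypotheses.
\begin{itemize}
\item[(H1)] $\bJ$ is proper.
\item[(H2)] The torus contains the vanishing circles: near every $\text{focus}^m$ point, $F_1,\dots,F_m$ are affine functions of $\bJ$.
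\item[(H3)] The reduced spaces of the action are simply connected.
\end{itemize}

By (H1), the image $P=\bJ(\cB)$ is closed and convex, and $\bJ:\cB\to P$ is open with connected fibres \cite{HNP}. Given (H1), hypothesis (H3) holds whenever $M$ is simply connected, since all reduced spaces have the fundamental group of $M/\TT^d$ \cite[Theorem 1.5]{Li}. We use (H3) only to know that each $\cB_c$ is simply connected. This follows because the reduced space maps onto $\cB_c$ with connected fibres.

\begin{proposition}\label{prop:global}
Assume {\rm(H1)--(H3)}, and let $V=\RR^{n-d}$. There are an embedding $(\bJ,Y):\cB\to\RR^d\times V$ and a family of triples $(F_i,e_i,\phi_i)$ with the following property. For every compact convex $K\subset P$ with non-empty interior, only finitely many walls meet $\bJ^{-1}(K)$, and with the corresponding triples $\bJ^{-1}(K)$ is a cartographic model carrying the affine structure of $\cB$.
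\end{proposition}

\begin{proof}
\underline{Step 1}: \emph{Local charts.} Use Proposition \ref{prop:box} and (H2) at focus points, and action coordinates at regular points. Every $x\in\cB$ is then the centre of a chart $(\bJ,Y_U)$, which maps a neighbourhood $U$ onto a convex neighbourhood of the apex in a polyhedral cone. The facets of this cone are parallel to the vectors $e_i$ of the sheets through $x$. Near regular points, $(\bJ,Y_U+\sum s_i|F_i|e_i)$ is an affine chart for suitable signs.

Hence, near each regular point of an overlap,
\begin{equation}\label{eq:trans}
Y_{U'}=RY_U+g(\bJ),\qquad R\in GL(V),\quad g\text{ continuous}.
\end{equation}
The focus set has codimension two, so $R$ is locally constant on the whole overlap. By continuity, \eqref{eq:trans} also holds near focus points.

\underline{Step 2}: \emph{The fibres are polytopes.} Fix $c\in P$. The germs at $c$ of pairs $(R,g)$ form a group, and the transitions \eqref{eq:trans} define a locally constant cocycle on $\cB_c$ with values in it. Since $\cB_c$ is simply connected, this cocycle is trivial. By properness, there are a neighbourhood $D$ of $c$ in $P$ and a function $Y_D$ on $\bJ^{-1}(D)$ related to all local charts by \eqref{eq:trans}.

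The fibres are connected, so two such functions are related by \eqref{eq:trans} along entire fibres. Since $P$ is convex, we can arrange that all the resulting matrices $R$ are the identity. A partition of unity on $P$ then yields a global function $Y_0$. We normalize the local charts so that $Y_U-Y_0$ is locally a function of $\bJ$.

By the local-global principle, $Y_0$ embeds each fibre as a convex polytope. Thus $(\bJ,Y_0)$ is a closed embedding. Since $\bJ$ is proper and open, these polytopes vary continuously with $c$, and their points nearest to the origin form a continuous section. In particular $\cB$ is contractible.

\underline{Step 3}: \emph{The sheets are graphs.} Continue a local branch of the focus set to a maximal connected one, $S$. The monodromy around it is $y\mapsto y\pm4F(c)e$, so we can use one pair $(F,e)$ all along $S$. Two branches through one point have independent functions $F$. Hence $S$ does not cross itself, and these global sheets form a locally finite family of closed sets.

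Let $W=\{F=0\}\subset\cB$, and let $Z$ be its image in $\RR^d\times V/\RR e$. The set $Z$ is contractible for the same reason as $\cB$. The fibres of $W\to Z$ are compact segments in the direction $e$. By Step 1, a point of $S$ is interior to its segment.

The map $S\to Z$ is proper and locally injective. We show that it is open. Let $x\in S$, and let $x_\nu\in W$ have images converging to that of $x$. After passing to a subsequence, $x_\nu\to x+ue$ for some $u$. At every point of the segment from $x+ue$ to $x$, including $x$, the vector $-ue$ lies in the local cone. Covering the segment by finitely many charts shows that $x_\nu-ue\in W$ for large $\nu$. These points tend to $x$. As $S$ is a graph near $x$, their segments meet $S$ at points tending to $x$.

So $S\to Z$ is a connected covering of a contractible space, hence a homeomorphism. Define $\phi$ on $W$ by $x-\phi(x)e\in S$. It is continuous, positive at the upper end of every segment, and negative at the lower end. This defines the triples $(F_i,e_i,\phi_i)$. If $W_i$ meets a fibre then so does $S_i$, so finitely many walls meet $\bJ^{-1}(K)$.

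\underline{Step 4}: \emph{The coordinate $Y$.} Call a local function $Y$ \emph{normalized} if $Y-Y_0$ is locally a function of $\bJ$ and if, near each regular point $x$,
\[\Big(\bJ,\ Y+\sum_{i:\,x\in W_i}\sgn\phi_i(x)\,|F_i|e_i\Big)\]
is an affine chart. Near an arbitrary point $x$, with $U$ centred at $x$ and $\sgn0=0$, the function
\begin{equation}\label{eq:norm}
Y_U-\sum_{i:\,x\in W_i}\sgn\phi_i(x)\,|F_i|e_i
\end{equation}
is normalized. Two normalized functions differ locally by an affine function of $\bJ$. This is clear on the regular set, and extends across the focus set since that has codimension two. As $\cB$ is simply connected, a global normalized $Y$ exists. The difference $Y-Y_0$ is constant on fibres, so $(\bJ,Y)$ is an embedding.

\underline{Step 5}: \emph{Convexity in every chart.} Fix signs $s$ and a point $x\in\bJ^{-1}(K)$. Near $x$, the set $\cB$ is defined by inequalities $\ell\ge0$, where $\ell$ is affine in $(\bJ,Y_U)$ and $\ell(x)=0$. By \eqref{eq:norm}, in the coordinates $\Psi^s$ the function $\ell$ is an affine function plus
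\[\sum_{i:\,x\in W_i}\big(\sgn\phi_i(x)-s_i\big)\,d\ell(e_i)\,|F_i|.\]
If $d\ell(e_i)<0$, then $x$ is the upper end of its $e_i$-segment, so $\sgn\phi_i(x)=1$. If $d\ell(e_i)>0$, then likewise $\sgn\phi_i(x)=-1$. Thus all coefficients are non-positive, and $\ell$ is concave.

It follows that $\Psi^s(\bJ^{-1}(K))$ is locally convex. It is compact and connected, so it is convex.
\end{proof}

Definition \ref{def:rho}, applied to this possibly infinite family, defines the interaction graph and the frustration $\rho(\cB)$. The quotients \eqref{eq:slope} are taken inside the fibres $\cB_c$, so neither depends on the choice of $Y$.

\subsection{The convexity theorems}\hfill

\begin{theorem}\label{thm:global}
Assume {\rm(H1)--(H3)}. If $\rho(\cB)\le1$, then $\cB$ is convex. In particular, $\cB$ is convex if its interaction graph has no negative cycle.
\end{theorem}

\begin{proof}
Any two points lie in some $\bJ^{-1}(K)$ as in Proposition \ref{prop:global}. Restriction can only delete arrows and decrease the $\tau_{ij}$, so this model has frustration at most $1$. Apply Theorem \ref{thm:model}.
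\end{proof}

\begin{theorem}\label{thm:one}
If $d=n-1$ and $\bJ$ is proper, then $\cB$ is convex.
\end{theorem}

\begin{proof}
The affine functions near a $\text{focus}^m$ point have rank $n-m$. So $m=1$ at every focus point, and (H2) holds. The fibres $\cB_c$ are points, intervals or circles. If none is a circle, Proposition \ref{prop:global} applies. We then have $\rho=0$ because $\dim V=1$, and we are done.

Fibres near a circle have no end points, so they are circles. By Step 2, fibres near a point or an interval are not circles. In the remaining case, therefore, $\cB\to P$ is a circle bundle. Arc length from a section identifies its universal covering with $P\times\RR$. Let $T$ generate the deck group.

Lift two given distinct points to $A,B$, and choose $K$ as above containing their images. Step 3 shows that the lifted sheets over $K$ are graphs over finitely many hyperplanes. On each wall they are disjoint and form a discrete family. Choose one gap between sheets on each wall. As in Step 4, there is a fibre coordinate $Y$ which is affine off the walls and across each wall in the chosen gap. When a regular straight line crosses a wall, the slope of $Y$ jumps by an amount bounded in terms of $|Y|$ and the speed of $\bJ$.

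Take $A_\nu\to A$ and $B_\nu\to B$ over $K$ and off the walls, with $\bJ(A_\nu)\ne\bJ(B_\nu)$. Over the segment from $\bJ(A_\nu)$ to $\bJ(B_\nu)$, choose a regular straight line $\sigma_\nu$ on which $Y$ has initial slope $0$ and initial value in $[0,1]$. All but countably many initial values give a line avoiding the sheets. These lines cross boundedly many walls, so they are uniformly bounded. Hence, for some fixed $N$, the strip between $T^{-N}\sigma_\nu$ and $T^N\sigma_\nu$ contains $A_\nu$ and $B_\nu$ and lies in a compact set independent of $\nu$.

This strip is a two-dimensional cartographic model. Indeed, it contains finitely many focus points, and we may take all $e_i$ positive. Its lower side is straight in the chart with all $s_i=-1$, and its upper side is straight in the chart with all $s_i=1$. In every chart, the lower side is therefore a convex graph and the upper side a concave one.

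The strip has frustration $0$. By Theorem \ref{thm:model} and Proposition \ref{prop:lines}, it contains a regular straight line with end points within $1/\nu$ of $A_\nu$ and $B_\nu$. These lines are uniformly bounded, and their slopes have boundedly many bounded jumps. So they are uniformly Lipschitz, and a subsequence converges uniformly. The limit projects to the required straight line in $\cB$.
\end{proof}

\subsection{Non-convex examples}\hfill

We describe only the base spaces. They are realized by integrable surgery \cite{Zu03}, as in \cite[proofs of Theorems 7.6 and 8.26]{RWZ}. Let $G_0$ be the singular action of a fixed focus-focus singularity of index one. For any smooth function $b$, the parametrized form of the construction in \cite{VN03} gives a fibration near a sheet with actions $F$, $L$ and $G_0(F,H)+b(F,L)$. These pieces have Lagrangian sections, as does the quotient of the cotangent bundle of the regular part by the period lattice. One glues them along the sections and closes the facets by symplectic cutting. In both examples below, $t$ generates a circle action and $d=1$.

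\begin{theorem}\label{thm:sharp}
{\rm(i)} Every finite signed directed graph without loops which contains a negative cycle is the interaction graph of a non-convex base of a compact system satisfying {\rm(H1)--(H3)}.

{\rm(ii)} For every $\lambda>1$ there is such a base with $n=3$ and $\rho=\lambda$.
\end{theorem}

\begin{proof}
Let the vertices be $1,\dots,N$, and let $1\to2\to\dots\to p\to1$ be a negative cycle. Let $\epsilon_i$ be the sign of its arrow $i-1\to i$, with indices taken modulo $p$. Fix $\lambda>1$, and choose distinct numbers $t_i$ close to $0$. In $\RR\times\RR^N$ put
\begin{gather*}
F_i=t-t_i,\qquad e_i=\tfrac14\,\partial/\partial y_i,\qquad \phi_i=4\big(y_i+b_i(y)\big),\\
\Delta=\{|t|\le1,\ |y_i|+\tfrac12\max(F_i,0)\le R\ \text{ for all }i\}.
\end{gather*}

To define $b_i$, choose smooth non-decreasing functions $\chi,\chi_+,\chi_-$ as follows. We require $\chi(u)=u$ for $|u|\le\frac14$, with $\chi'\le1$ and $\chi'$ supported in $[-\frac12,\frac12]$. The functions $\chi_\pm$ are non-constant, vanish on $[-\frac12,\frac12]$, and have derivatives supported in $\pm[\frac12,1]$. Let $b_i$ be the sum of $\lambda\epsilon_i\chi(y_{i-1})$, if $i\le p$, and of one term $\pm\chi_\pm(y_j)$ for each remaining arrow $j\to i$ of sign $\pm$. Take $R>2+\max_i\sup|b_i|$.

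This is a model with the prescribed graph. It is integral affine, with sheets of index one and branches $y_i\pm\frac12\max(F_i,0)$. Its fibres over $t$ are boxes, so the reduced spaces are products of two-spheres.

Take $A=(-1,0)$ and $B=(1,0)$, and parametrize by $t$. Then $w_j(t)=1-tt_j-|t-t_j|\le1$, so $|y_j|\le\frac14$ along every $\gamma^s$. Hence, for $i\le p$,
\[\psi_i(s)=s_iw_i(t_i)+\lambda\epsilon_is_{i-1}w_{i-1}(t_i).\]
If the $t_i$ are close enough to $0$, then $\lambda w_{i-1}(t_i)>w_i(t_i)$. An equilibrium must then satisfy $s_i=\epsilon_is_{i-1}$ for all $i\le p$. This is impossible, since $\epsilon_1\cdots\epsilon_p=-1$. By Proposition \ref{prop:lines}, the base is not convex.

For (ii), take the graph consisting of one negative cycle of length two. Then $\tau_{12}=\tau_{21}=\lambda$, so $\rho=\lambda$.
\end{proof}

Together with Theorem \ref{thm:global}, this shows that a finite interaction graph forces convexity if and only if it has no negative cycle.

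\begin{theorem}\label{thm:torus}
There is a compact toric-focus system with $n=3$ and $d=1$ which satisfies {\rm(H1)} and {\rm(H2)}, whose vanishing directions are all parallel, and whose base $[-1,1]\times\TT^2$ is not convex.
\end{theorem}

\begin{proof}
On $[-1,1]\times\RR^2$, with coordinates $(t,y_1,y_2)$, place focus lines of index one at $t=0$, $y_1\in\frac14+\frac12\ZZ$. The coordinates are integral affine for $t\ne0$. Across the gap $|y_1-p/2|<\frac14$, where $p\in\ZZ$, the affine chart is $(t,\ y_1+p\max(t,0),\ y_2)$. All vanishing directions are $\partial/\partial y_1$.

The two commuting maps which translate $y$ by
\[2(1-|t|,\,-t)\qquad\text{and}\qquad 2(t,\,1)\]
are integral affine automorphisms. These vectors are independent for every $t$, because $1-|t|+t^2>0$. Let $\cB$ be the quotient, which has four focus circles. Near each circle we use the realization above with $F=t$, $L=y_2$ and $b=FL$. It descends to the quotient, since replacing $L$ by $L+2$ adds the action function $2F$ to $b$.

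Consider a straight line from $(-1,0,0)$ to the level $t=1$, lifted to the covering. Let $v$ be the value of $y_1$ at $t=0$. As in Proposition \ref{prop:lines}(i), the line is affine in the chart of some gap $p$ with $|v-p/2|\le\frac14$. So it arrives at $y_1=2v-p\in[-\frac12,\frac12]$. At $t=1$ the translation lattice is $2\ZZ^2$. Hence no straight line joins the classes of $(-1,0,0)$ and $(1,1,0)$.
\end{proof}

Taking products with toric two-spheres extends Theorems \ref{thm:sharp}(ii) and \ref{thm:torus} to every $n\ge3$, with $d=n-2$.

\end{document}
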